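\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proof}{\noindent{\it Proof}: }{\hfill$\Box$\medskip}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}

\title{Proper varieties over separably closed fields, Hasse derivations, and isotriviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
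Let $X$ be a proper scheme over a separably closed field $K$ of characteristic $p>0$. We show that $X$ descends to $K^{p^n}$ exactly when the Hasse derivations of $K$ of length $p^{n-1}$ extend to the structure sheaf of $X$. No iterativity or cocycle condition is required, and the automorphism group scheme of $X$ is arbitrary. We also show that if $X$ descends to each of the fields $K^{p^n}$, then it descends to their intersection. We deduce the conjecture of Kowalski and Pillay that a projective iterative $\partial$-variety over a universal iterative differential field is isotrivial. The conclusion holds for all proper schemes, and for several commuting derivations.
\end{abstract}

\section{Introduction}

A theorem of Buium \cite{Buium} says that if $X$ is a projective variety over a differentially closed field $(K,\partial)$ of characteristic $0$, and $D$ is an extension of $\partial$ to the structure sheaf of $X$, then the pair $(X,D)$ is \emph{isotrivial}. That is, there are a variety $Y$ over the constants and an isomorphism $X\cong Y_K$ which turns $D$ into $1\otimes\partial$. Kowalski and Pillay \cite{KP} conjectured that the same holds in characteristic $p$, where $(K,\partial)$ is now a universal iterative differential field and $D$ is an iterative Hasse derivation. They proved that $X$ carries at most one such $D$ up to isomorphism, which settles the case where $X$ is already defined over the constants. They also treated other cases, among them abelian varieties and smooth curves. In this paper we prove the conjecture. The scheme $X$ need only be proper, and it may be singular or nonreduced.

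The problem is one of descent. An iterative derivation on $X$ gives a model of $X$ over each field $K^{p^n}$, and one wants a model over $\C=\bigcap_n K^{p^n}$. For algebraic groups the first of these steps is in Benoist and Delon \cite{BD}. For semiabelian varieties the second is \cite[Proposition 2.7]{BBP}, which uses a moduli space with level structure, and the two steps are combined in \cite[Proposition 5.6]{BBP}. We use the same division of the problem. However, a general proper variety lies in no such moduli space, and its automorphism group scheme need not be smooth. So it can be constant over the algebraic closure $\overline K$ without being constant over the separably closed field $K$. We show that descent to all the $K^{p^n}$ nevertheless implies descent to $\C$, even if the various models are not compatible with one another.

Our other subject is what happens at a fixed level $n$. The derivations of $K$ extend to $X$ when the Kodaira--Spencer map vanishes. If $X$ has no nonzero vector fields, the extensions are unique, so they satisfy the identities needed for Cartier descent, and $X$ descends to $K^p$. This argument is classical; see \cite{Szpiro} for curves, and also \cite{Ogus}. In general the extensions are not unique and need not satisfy any identities. We prove that this does not matter: $X$ descends to $K^{p^n}$ as soon as enough Hasse derivations of length $p^{n-1}$ extend to $X$, in any way at all. Thus if $\ell$ is the greatest length to which the Hasse derivations of $K$ extend, and $\nu$ is the greatest $n$ such that $X$ descends to $K^{p^n}$, then
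$$\ell+1=p^{\nu},$$
and both sides are infinite exactly when $X$ descends to $\C$. In particular the descent assertion in the conjecture is true without the hypothesis of iterativity.

Some of the ingredients are known. Gillet \cite{Gillet} reproved Buium's theorem by regarding a Hasse derivation of $X$ as a formal isomorphism. Our Lemma \ref{geomconst}, which gives constancy over $\overline K$, is a variant of this idea. The gerbe in Lemma \ref{form} is the usual one from the theory of fields of moduli, for which see \cite{BV}. Compatible systems of Frobenius descents in Deligne--Mumford stacks, where there are no infinitesimal automorphisms, were studied by Huang, Orecchia and Romagny \cite{HOR}. The formula above should be compared with the theorem of Tirado Hern\'andez \cite{Tirado} that modules of integrable derivations can jump only at powers of $p$. The main new argument is the descent of torsors in Proposition \ref{torsors}.

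The paper is arranged as follows. Section \ref{prelim} collects facts about Hasse derivations and torsors. It also isolates the two properties of proper algebraic spaces that we use. These are shared by most moduli problems, and the descent results are proved in that generality.

Section \ref{finite} proves the criterion for descent to $K^{p^n}$, Proposition \ref{criterion}. In section \ref{constants} we pass to the constants (Proposition \ref{limit}) and prove the conjecture (Proposition \ref{KP}). These three propositions are the main results. The examples in section \ref{examples} show that their hypotheses cannot be dropped. Section \ref{final} contains an application to function fields and two questions.

\section{Preliminaries}\label{prelim}

Unless we say otherwise, $K$ is a separably closed field of characteristic $p>0$, of arbitrary degree of imperfection. We write
$$K_n=K^{p^n},\qquad \C=\bigcap_{n\geq 0}K_n .$$
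Each $K_n$ is isomorphic to $K$, so is separably closed. The field $\C$ is perfect and separably closed, so is algebraically closed. For a ring $A$ of characteristic $p$, $A^p$ is the subring of $p$th powers.

\subsection{Hasse derivations}

For a ring $A$ put $A^{[m]}=A[T]/(T^{m+1})$ and $A^{[\infty]}=A[[T]]$. A \emph{Hasse derivation of length $m$} of $A$ is a ring homomorphism
$$\partial:A\to A^{[m]},\qquad \partial(a)=\sum_i\partial_i(a)T^i,$$
with $\partial_0=\mathrm{id}$. Then $\partial_1$ is a derivation, and $\partial$ can be truncated to any smaller length. A Hasse derivation of infinite length is \emph{iterative} if $\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}$ for all $i,j$. We use the same words for sheaves of rings.

\begin{definition}
A set $\Delta$ of Hasse derivations of $K$, of a common length $m\geq1$, is \emph{full} if $\bigcap_{\partial\in\Delta}\ker\partial_1=K^p$.
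\end{definition}

Full sets of infinite length exist. Indeed, if $B$ is a $p$-basis of $K$, then $K$ is formally \'etale over $\Fp(B)$ \cite[\S26]{Matsumura}. So for each $b\in B$ there is a Hasse derivation sending $b$ to $b+T$ and fixing the rest of $B$.

\begin{lemma}\label{basic}
Let $n\geq 1$ and let $\Delta$ be a full set.

\noindent (i) A Hasse derivation of $K$ of length less than $p^n$ fixes $K_n$ pointwise.

\noindent (ii) If $\Delta$ has length $p^{n-1}$ and $\partial(a)=a$ for all $\partial\in\Delta$, then $a\in K_n$.

\noindent (iii) Let $A$ be a $K$-algebra such that $\partial_1$ extends to a derivation of $A$ for every $\partial\in\Delta$. Then $A^p\otimes_{K^p}K\to A$ is injective.
\end{lemma}
\begin{proof}
We have $\partial(b^{p^j})=\sum_i\partial_i(b)^{p^j}T^{ip^j}$. This gives (i). In (ii), suppose $a=b^{p^j}$ with $j\leq n-1$. The coefficient of $T^{p^j}$ shows that $\partial_1(b)=0$ for all $\partial\in\Delta$, so $a\in K_{j+1}$. Now use induction on $j$.

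If (iii) fails, choose a shortest relation $\sum c_ia_i=0$, with $a_i\in A^p$ linearly independent over $K^p$, $c_i\in K$ and $c_1=1$. A derivation of $A$ kills the $a_i$, so $\sum\partial_1(c_i)a_i=0$. This relation is shorter, so all $\partial_1(c_i)$ vanish. Hence all $c_i$ lie in $K^p$, a contradiction.
\end{proof}

\begin{lemma}\label{independent}
If $a_1,\ldots,a_r\in K$ are linearly independent over $\C$, then they are linearly independent over $K_n$ for all large $n$.
\end{lemma}
\begin{proof}
Let $W_n\subseteq K^r$ be the $K$-span of the linear relations among the $a_i$ with coefficients in $K_n$. The $W_n$ decrease, so they are eventually equal to some $W$. As $W$ is defined over every $K_n$, its reduced echelon basis has entries in $\C$. The vectors of this basis are relations among the $a_i$, so $W=0$.
\end{proof}

Suppose that $[K:K^p]=p^e$ with $1\leq e<\infty$. We call $K$ a \emph{Hasse field} when it is given a full set $\partial^1,\ldots,\partial^e$ of iterative Hasse derivations, all of whose components commute. These are the fields studied in \cite{Ziegler}. The universal fields of \cite{KP} are the sufficiently saturated Hasse fields with $e=1$.

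An \emph{iterative D-structure} on a scheme $X$ over a Hasse field consists of commuting iterative Hasse derivations $D^1,\ldots,D^e$ of $\Oc_X$ extending $\partial^1,\ldots,\partial^e$. If $Y$ is a scheme over $\C$, then $Y_K$ has the \emph{trivial} structure $D^j_i=1\otimes\partial^j_i$. The next fact is a standard form of Cartier descent (compare \cite{BD}). A proof is given in Appendix A.

\begin{fact}\label{cartier}
Let $X$ be a scheme with an iterative D-structure over a Hasse field $K$. Let $\Oc_n\subseteq\Oc_X$ be the common kernel of the $D^j_i$ with $0<i<p^n$. Then $X_n=(|X|,\Oc_n)$ is a scheme over $K_n$, $X_0=X$, and the inclusions of sheaves induce isomorphisms $X_n\cong X_{n+1}\otimes_{K_{n+1}}K_n$.
\end{fact}

\subsection{Proper spaces, forms and torsors}

Stacks, quotients and torsors are taken in the fppf topology. Groups act on torsors on the right.

\begin{definition}\label{admissible}
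A stack in groupoids $\M$ on the category of $\C$-schemes is \emph{admissible} if

\noindent (a) for all $x,y\in\M(S)$, the sheaf $\Isom_S(x,y)$ is an algebraic space, separated and locally of finite presentation over $S$;

\noindent (b) every object over a $\C$-algebra comes from a finitely generated subalgebra.
\end{definition}

We do not ask that $\M$ be algebraic, nor that the spaces in (a) be quasi-compact. Both properties fail in our main example.

\begin{fact}\label{proper}
(\cite[\S6]{Artin}, \cite[Section 0D1D]{Stacks}) Proper, flat, finitely presented algebraic spaces form an admissible stack.
\end{fact}

Any algebraic stack locally of finite type over $\C$ with separated diagonal is admissible too. From now on $\M$ is an admissible stack. For $\C\subseteq k\subseteq K$, we say that $x\in\M(K)$ \emph{descends} to the field $k$ if $x\cong y_K$ for some $y\in\M(k)$. Note that the isomorphism is required to be over $K$.

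\begin{definition}
Let $\partial$ be a Hasse derivation of $K$ of finite length $m$, and let $\iota:K\to K^{[m]}$ be the inclusion. A \emph{lift} of $\partial$ to $x\in\M(K)$ is an isomorphism $\phi:\partial^*x\to\iota^*x$ in $\M(K^{[m]})$ which is the identity modulo $T$.
\end{definition}

This makes sense because $\partial$ is $\C$-linear, by Lemma \ref{basic}(i). We use the same definition for arbitrary $K$-schemes $X$. A lift to $X$ amounts to a Hasse derivation $D$ of $\Oc_X$ of length $m$ extending $\partial$. Indeed, such a $D$ induces a homomorphism $\Oc_X\otimes_{K,\partial}K^{[m]}\to\Oc_X^{[m]}$ of flat $K^{[m]}$-algebras which is the identity modulo $T$, and so is an isomorphism.

Two objects $y,x\in\M(k)$ over a field $k$ are \emph{forms} of each other if $\Isom(y,x)$ is nonempty. As $\M$ is a stack, $x\mapsto\Isom(y,x)$ is an equivalence between forms of $y$ and $\Aut(y)$-torsors, compatible with field extensions. The group $\Aut(y)$ is a scheme, being a separated group algebraic space locally of finite type over a field \cite[Lemma 4.2]{Artin}.

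\begin{fact}\label{groups}
(See \cite{DG}.) Let $G$ be a group scheme locally of finite type over a field $k$ of characteristic $p$.

\noindent (i) The identity component $G^0$ is of finite type. The kernel $G_{(h)}$ of the $h$th relative Frobenius is a finite normal subgroup. It is cut out in the local ring at the identity by the $p^h$th powers of the elements of the maximal ideal.

\noindent (ii) If $G$ is finite, the coordinate ring of $G/G_{(1)}$ is the $k$-span of $\Oc(G)^p$ in $\Oc(G)$.

\noindent (iii) If $k$ is algebraically closed, then $G_{\rm red}$ is a smooth subgroup, and $G/G_{\rm red}=G^0/G^0_{\rm red}$ is a finite $k$-scheme.
\end{fact}

We will often use that a nonempty smooth scheme over a separably closed field has a rational point. Passing to an atlas gives the same for smooth algebraic spaces and stacks. The following results are needed only for Lemma \ref{form}.

\begin{fact}\label{stacks}
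(\cite[Tags 06FI, 06QJ, 0DN8]{Stacks})

\noindent (i) Let $R\rightrightarrows U$ be a groupoid in algebraic spaces whose two projections are flat and locally of finite presentation. Then $[U/R]$ is an algebraic stack.

\noindent (ii) An algebraic stack whose inertia is flat and locally of finite presentation is a gerbe over an algebraic space.

\noindent (iii) If an algebraic stack $\mathcal G$ is a gerbe over an algebraic space $Z$, then $\mathcal G\to Z$ is smooth and surjective.
\end{fact}

\section{Descent to $K^{p^n}$}\label{finite}

We first find an object over $K_n$ which becomes a form of $x$ over $K$. We then descend the torsor which measures the difference between the two.

\subsection{Descent of a form}

\begin{lemma}\label{form}
Let $x\in\M(K)$ and $n\geq1$. Suppose that every member of a full set $\Delta$ of length $p^{n-1}$ lifts to $x$. Then there is $y\in\M(K_n)$ such that $y_K$ is a form of $x$.
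\end{lemma}
\begin{proof}
Put $k=K_n$ and $m=p^{n-1}$. By \ref{admissible}(b) we may assume that $x=x'_K$, where $x'\in\M(L)$ and $L\subseteq K$ is a finite extension of $k$. Put
$$U=\Spec L,\qquad R=\Isom_{U\times_kU}(\mathrm{pr}_1^*x',\mathrm{pr}_2^*x').$$
Composition makes $R\rightrightarrows U$ a groupoid over $k$. Its projections are locally of finite presentation, and they are flat because $L$ is a field. So $\mathcal G=[U/R]$ is an algebraic stack over $k$, and $U\to\mathcal G$ is an fppf cover. As $\M$ is a stack, $x'$ induces a morphism $\mathcal G\to\M$.

The inertia of $\mathcal G$ pulls back to $\Aut(x')$ on $U$. Hence it is flat and locally of finite presentation, and $\mathcal G$ is a gerbe over an algebraic space $Z$.

\medskip
\noindent{\bf Claim:} $Z=\Spec k$.

The map $U\to Z$ is an fppf cover, so $Z=U/R'$ where $R'=U\times_ZU$. The map $R'\to U\times_kU$ is a monomorphism locally of finite type. Its target is the spectrum of an Artinian local ring, since $L/k$ is purely inseparable. Such a monomorphism is a closed immersion. (It is separated and locally quasi-finite, so $R'$ is a scheme. Its closed fibre maps isomorphically to the closed point, and the maximal ideal is nilpotent.) Thus $R'$ is a finite flat equivalence relation on $U$, and $Z=\Spec M$, where $k\subseteq M\subseteq L$ is the ring of invariants.

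Let $\partial\in\Delta$. Both $\partial$ and $\iota$ are $k$-linear, so the pair $(\partial|_L,\iota|_L)$ is a $K^{[m]}$-point of $U\times_kU$. A lift of $\partial$ to $x$ is a point of $R$ above it. Since $R\to U\times_kU$ factors through $R'$, we get $\partial(a)=a$ for all $a\in M$. By Lemma \ref{basic}(ii), $M=k$. This proves the claim.

\medskip
By Fact \ref{stacks}(iii), $\mathcal G$ is smooth over $k$ and nonempty. So it has a $k$-point, whose image in $\M(k)$ we call $y$. Both $y_K$ and $x$ come from $K$-points of the gerbe $\mathcal G$ over $k$. They are therefore locally isomorphic.
\end{proof}

\subsection{Descent of torsors}

\begin{lemma}\label{lifting}
Let $G$ be a finite group scheme over a separably closed field $k$, and $N$ a normal subgroup. Every $G/N$-torsor $Q$ over $k$ is isomorphic to $P/N$ for some $G$-torsor $P$.
\end{lemma}
\begin{proof}
Embed $G$ in $\GL_r$ and let it act diagonally on $Q\times\GL_r$. The action is free. Over $\overline k$ the torsor $Q$ is trivial, so the quotient $V=(Q\times\GL_r)/G$ becomes isomorphic to the smooth scheme $\GL_r/N$. Hence $V$ has a $k$-point. The fibre of $Q\times \GL_r$ over this point is a $G$-torsor with an equivariant map to $Q$.
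\end{proof}

\begin{lemma}\label{heightone}
Let $E$ be a finite $K$-scheme such that $E_{\overline K}$ is isomorphic to a finite group scheme $N$ with $N=N_{(1)}$. Let $\Delta$ be a full set, and suppose that $\partial_1$ extends to a derivation of $\Oc(E)$ for all $\partial\in\Delta$. Then $E(K)\neq\emptyset$.
\end{lemma}
\begin{proof}
Let $A=\Oc(E)$. The $K$-span of $A^p$ is the image of the relative Frobenius on functions, so its formation commutes with extension of $K$. It has dimension $1$, since this is so over $\overline K$. By Lemma \ref{basic}(iii), $A^p$ has dimension $1$ over $K^p$, that is, $A^p=K^p$. Sending $f\in A$ to the $p$th root in $K$ of $f^p$ gives a $K$-algebra homomorphism $A\to K$.
\end{proof}

If $G$ is a group scheme over $K_n$ and $\partial$ has length less than $p^n$, then $\partial^*G_K=\iota^*G_K$. So it makes sense for a lift of $\partial$ to a $G_K$-torsor to be \emph{equivariant}.

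\begin{proposition}\label{torsors}
Let $n\geq1$, let $G$ be a group scheme locally of finite type over $K_n$, and let $P$ be a $G_K$-torsor. Suppose that every member of a full set $\Delta$ of length $p^{n-1}$ has an equivariant lift to $P$. Then $P\cong(P_0)_K$ for some $G$-torsor $P_0$ over $K_n$.
\end{proposition}
\begin{proof}
We argue by induction on $n$, for all fields $K$ at once. Put $m=p^{n-1}$.

\medskip
\noindent{\bf Claim 1:} We may assume that $G$ is finite.

The torsor $P$ has a point over a finite extension $L$ of $K$, which is purely inseparable. The corresponding cocycle in $G(L\otimes_KL)$ is trivial modulo the nilpotent maximal ideal of $L\otimes_KL$. So it lies in $G_{(h)}$ for some $h$, and $P$ contains a $G_{(h)}$-torsor $P'$. Let $P''\subseteq P$ be the $G_{(h+n)}$-torsor induced from $P'$.

Let $\phi$ be an equivariant lift of $\partial\in\Delta$. Over some fppf $K^{[m]}$-algebra, choose points $z$ of $\partial^*P'$ and $z'$ of $\iota^*P'$, and write $\phi(z)=z'g$. As $\phi$ is the identity modulo $T$, the reduction of $g$ lies in $G_{(h)}$. So the image of $g$ under the $h$th Frobenius is trivial modulo $T$. Since $T^{p^n}=0$, this image is killed by the $n$th Frobenius, and $g$ lies in $G_{(h+n)}$. Thus $\phi$ restricts to an equivariant lift to $P''$. If $P''$ descends, then so does the induced torsor $P$. This proves the claim.

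\medskip
Now write $P=\Spec A$, with coaction $\rho:A\to A\otimes_{K_n}\Oc(G)$. Each $\partial\in\Delta$ extends to a Hasse derivation $D$ of $A$ of length $m$. The $D_i$ are $K_n$-linear, and equivariance says that
\begin{equation}\label{equiv}
\rho\circ D_i=(D_i\otimes1)\circ\rho .
\end{equation}
Put $N=G_{(1)}$, $H=G/N$ and $Q=P/N$. The ring $\Oc(Q)$ is the $K$-span of $A^p$. This can be checked over $\overline K$, where it is Fact \ref{groups}(ii).

\medskip
\noindent{\bf Claim 2:} The $K_1$-scheme $Q_1=\Spec A^p$ is an $H_{K_1}$-torsor, and $(Q_1)_K=Q$ as torsors.

By Lemma \ref{basic}(iii) we have $A^p\otimes_{K_1}K=\Oc(Q)$. If $\rho(a)=\sum a_j\otimes b_j$, then $\rho(a^p)=\sum a_j^p\otimes b_j^p$. Since $K_n\subseteq K_1\subseteq A^p$, it follows that $\rho$ restricts to a map
$$A^p\to A^p\otimes_{K_n}\Oc(H)\ \subseteq\ A\otimes_{K_n}\Oc(G).$$
So $H_{K_1}$ acts on $Q_1$, and base change to $K$ gives the torsor $Q$. Being a torsor can be tested after a field extension, and the claim follows.

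\medskip
\noindent{\bf Claim 3:} There are an $H$-torsor $Q_0$ over $K_n$ and an isomorphism of torsors $\alpha:(Q_0)_{K_1}\to Q_1$ over $K_1$.

If $n=1$, take $Q_0=Q_1$. Suppose that $n\geq2$. For $a\in A$ we have $D(a^p)=\sum_iD_i(a)^pT^{ip}$. Hence the maps
$$D'_i=D_{ip}|_{A^p}\qquad(0\leq i\leq p^{n-2})$$
form a Hasse derivation of $A^p$ of length $p^{n-2}$. It extends the Hasse derivation $\partial'$ of $K_1$ given by $\partial'_i(c^p)=\partial_i(c)^p$. The $\partial'$ are the transforms of the $\partial$ by the Frobenius isomorphism $K\to K_1$, so they form a full set for $K_1$. By (\ref{equiv}) the lifts $D'$ are $H$-equivariant. Finally, $H$ is defined over $K_n=K_1^{p^{n-1}}$. The claim is therefore the induction hypothesis for the field $K_1$.

\medskip
By Lemma \ref{lifting} we may write $Q_0=P_0/N$, with $P_0$ a $G$-torsor over $K_n$. Let $E$ be the scheme of those isomorphisms of torsors $(P_0)_K\to P$ which induce $\alpha_K:(Q_0)_K\to Q$. It is finite over $K$. Over $\overline K$ it is a fibre of $G\to H$, so $E_{\overline K}\cong N_{\overline K}$. It remains to show that $E$ has a $K$-point.

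Truncate $\partial\in\Delta$ to length $1$. Let $\phi$ be the given lift to $P$, and let $\phi_0$ be the lift to $(P_0)_K$ defined by the derivation $1\otimes\partial_1$. They induce lifts $\overline\phi$ and $\overline\phi_0$ to $Q$ and $(Q_0)_K$. As $D_1$ kills $A^p$, the lift $\overline\phi$ is defined by the derivation $1\otimes\partial_1$ of $A^p\otimes_{K_1}K$. Since $\alpha$ is defined over $K_1$, this gives
$$\overline\phi\circ\partial^*\alpha_K\circ\overline\phi_0^{-1}=\iota^*\alpha_K .$$
So $u\mapsto\phi\circ u\circ\phi_0^{-1}$ is an isomorphism $\partial^*E\to\iota^*E$, and it is the identity modulo $T$. In other words, $\partial_1$ extends to a derivation of $\Oc(E)$. Lemma \ref{heightone} now provides the required point.
\end{proof}

\subsection{Lifts and descent}

\begin{proposition}\label{criterion}
Let $x$ be a proper algebraic space over $K$, or more generally an object over $K$ of an admissible stack. For $n\geq1$ the following are equivalent:

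\noindent (i) $x$ descends to $K^{p^n}$;

\noindent (ii) every Hasse derivation of $K$ of length less than $p^n$ lifts to $x$;

\noindent (iii) every member of some full set of length $p^{n-1}$ lifts to $x$.
\end{proposition}
\begin{proof}
If $\partial$ has length less than $p^n$, then $\partial$ and $\iota$ agree on $K_n$. So (i) implies (ii). Since full sets exist, (ii) implies (iii).

Assume (iii), and take $y\in\M(K_n)$ as in Lemma \ref{form}. Put $G=\Aut(y)$ and $P=\Isom(y_K,x)$, a $G_K$-torsor. For $\partial$ in the given set we have $\partial^*y_K=\iota^*y_K$. So composition with a lift of $\partial$ to $x$ is an equivariant lift of $\partial$ to $P$. By Proposition \ref{torsors}, $P\cong(P_0)_K$ for a $G$-torsor $P_0$. If $y'\in\M(K_n)$ is the form of $y$ corresponding to $P_0$, then $y'_K\cong x$.
\end{proof}

\begin{remark}\rm
An algebraic space which becomes a scheme after a purely inseparable field extension is a scheme \cite[Tag 0B83]{Stacks}. So if $x$ is a proper scheme, the model in (i) is a proper scheme.
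\end{remark}

\section{Descent to the constants}\label{constants}

\subsection{Passing to the intersection}

\begin{lemma}\label{geomconst}
Suppose that $x\in\M(K)$ descends to $K_n$ for every $n$. Write $x=\xi_K$, where $\xi\in\M(A)$ and $A\subseteq K$ is a finitely generated $\C$-algebra. Then there is a $\C$-point $s$ of $S=\Spec A$ such that $(\xi_s)_K$ is a form of $x$.
\end{lemma}
\begin{proof}
On $S_K=\Spec(A\otimes_{\C}K)$, pull back $\xi$ from the first factor and $x$ from the second. Let $I\to S_K$ be the space of isomorphisms between the two. The identity of $x$ is a $K$-point $u$ of $I$, lying over the multiplication map $A\otimes_{\C}K\to K$. As $K$ is separably closed, there is an \'etale map $V\to I$, with $V$ an affine scheme, such that $u$ lifts to $V(K)$.

Put $R_n=K\otimes_{K_n}K$. This is a local ring with residue field $K$ whose maximal ideal consists of nilpotents, so it is henselian. Since $x$ descends to $K_n$, its two pullbacks to $R_n$ are isomorphic, by an isomorphism which reduces to the identity. This gives an $R_n$-point of $I$ which reduces to $u$ and lies over the natural map
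$$j_n:A\otimes_{\C}K\to R_n .$$
As $R_n$ is henselian, this point lifts to $V$. So every $j_n$ factors through $\Oc(V)$.

Take a nonzero $f=\sum a_i\otimes b_i$ in $A\otimes_\C K$, with the $a_i$ linearly independent over $\C$. By Lemma \ref{independent}, $j_n(f)\neq0$ for large $n$. Hence $A\otimes_{\C}K\to\Oc(V)$ is injective, and the finite type morphism $V\to S_K$ is dominant. Its image therefore contains a nonempty open set. Since $\C$ is algebraically closed, $S(\C)$ is dense in $S_K$. So the fibre of $I$ over some $s\in S(\C)$ is nonempty.
\end{proof}

\begin{lemma}\label{split}
Let $G$ be a group scheme locally of finite type over $\C$, and let $d$ be the degree of the finite scheme $G/G_{\rm red}$. If $p^n\geq d$, then every $G$-torsor $P$ over $K_n$ has a $K$-point.
\end{lemma}
\begin{proof}
The quotient $Z=P/G_{\rm red}$ is locally isomorphic to $G/G_{\rm red}$, so it is a finite $K_n$-scheme of degree $d$. Let $L$ be a residue field of $Z$. It is purely inseparable over $K_n$, of degree at most $p^n$. So $L^{p^n}\subseteq K_n$, and $L$ embeds over $K_n$ in $K_n^{1/p^n}=K$. Thus $Z$ has a $K$-point. The fibre of $P$ over it is a torsor under the smooth group $G_{\rm red}$, and so has a $K$-point.
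\end{proof}

\begin{proposition}\label{limit}
Let $x$ be a proper algebraic space over $K$, or more generally an object over $K$ of an admissible stack. If $x$ descends to $K^{p^n}$ for every $n$, then $x\cong y_K$ for an object $y$ over $\C$, which is unique up to isomorphism. If $x$ is a proper, or projective, scheme, then so is $y$.
\end{proposition}
\begin{proof}
Let $y=\xi_s$ be as in Lemma \ref{geomconst}, and let $G=\Aut(y)$. Choose $n$ as in Lemma \ref{split}, and a model $x_n\in\M(K_n)$ of $x$. The space $P=\Isom(y_{K_n},x_n)$ is nonempty, because $P_K\cong\Isom(y_K,x)$. So it is a $G$-torsor over $K_n$. By Lemma \ref{split} it has a $K$-point, that is, $y_K\cong x$.

If $y'$ is another model over $\C$, then $\Isom(y,y')$ is nonempty and locally of finite type over $\C$, so it has a $\C$-point. For the last assertion, choose $A$ and $\xi$ so that $\xi$ is a flat and proper, or flat and projective, scheme over $A$.
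\end{proof}

Fix a full set $\Delta$ of infinite length. Let $\ell(x)$ be the supremum of those $m\geq0$ for which the truncation to length $m$ of every member of $\Delta$ lifts to $x$. Let $\nu(x)$ be the supremum of those $n\geq0$ for which $x$ descends to $K_n$.

\begin{corollary}\label{formula}
We have $\ell(x)+1=p^{\nu(x)}$. Moreover $x$ descends to $\C$ if and only if $\ell(x)=\infty$.
\end{corollary}
\begin{proof}
By Proposition \ref{criterion}, for each $n\geq1$ the three conditions $\nu(x)\geq n$, $\ell(x)\geq p^n-1$ and $\ell(x)\geq p^{n-1}$ are equivalent. This gives the formula. The second statement then follows from Proposition \ref{limit}.
\end{proof}

\subsection{D-structures and isotriviality}

The conjecture of Kowalski and Pillay is the case of the next proposition in which $e=1$ and $X$ is a projective variety. The end of the proof reproves, for proper schemes, the uniqueness theorem of \cite{KP}.

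\begin{proposition}\label{KP}
Let $K$ be a Hasse field which is $\omega_1$-saturated as a field. Let $X$ be a proper scheme over $K$ with an iterative D-structure. Then there are a proper scheme $Y$ over $\C$ and a $K$-isomorphism $Y_K\to X$ which carries the trivial structure to the given one. If $X$ is projective, so is $Y$.
\end{proposition}
\begin{proof}
Let $X_n$ be as in Fact \ref{cartier}. It is proper over $K_n$, since $(X_n)_K=X$. By Proposition \ref{limit}, $X\cong Y_K$ for a proper scheme $Y$ over $\C$, which is projective if $X$ is. We fix such an isomorphism and identify $X$ with $Y_K$. Put $G=\Aut(Y)$.

The scheme $X_n$ descends to $K_{n'}$ for all $n'\geq n$. By Proposition \ref{limit} for the field $K_n$, it descends to $\C$. By uniqueness of the model of $X$ over $\C$, we have $X_n\cong Y_{K_n}$. Let $\Sigma_n\subseteq G(K)$ be the set of base changes to $K$ of the isomorphisms $Y_{K_n}\to X_n$. Then $\Sigma_{n+1}\subseteq\Sigma_n$, and $\Sigma_n$ is a coset $g_nG(K_n)$.

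Every connected component of $G$ has a $\C$-point, so $G(K)=G^0(K)G(\C)$. We may therefore take $g_n\in G^0(K)$. The sets
$$\Sigma_n\cap G^0(K)=g_nG^0(K_n)$$
are nonempty and decreasing. They are definable in the field $K$, because $G^0$ is of finite type. By saturation they have a common element $g$.

For every $n$, the isomorphism $g$ identifies $\Oc_n$ with $\Oc_{Y_{K_n}}$. For $i<p^n$, the operator $D^j_i$ on $\Oc_X=\Oc_n\otimes_{K_n}K$ equals $1\otimes\partial^j_i$, by the Leibniz rule. The trivial structure has the same description on $\Oc_{Y_{K_n}}\otimes_{K_n}K$. So $g$ carries the one to the other.
\end{proof}

A \emph{D-point} of $X$ is a morphism $\Spec K\to X$ over $K$ which commutes with the Hasse derivations. For the trivial structure on $Y_K$, the D-points are the elements of $Y(\C)$. So in the situation of Proposition \ref{KP} the D-points of $X$ form the set $g(Y(\C))$. In particular this set is internal to the constants.

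\begin{corollary}
Let $X$ be a proper scheme over a Hasse field $K$. If every truncation of every $\partial^j$ extends to $\Oc_X$, then $X$ has an iterative D-structure. If $K$ is $\omega_1$-saturated, any two such structures are conjugate under $\Aut(X)(K)$.
\end{corollary}
\begin{proof}
By Corollary \ref{formula}, $X\cong Y_K$ with $Y$ over $\C$, and we can transport the trivial structure. The second statement follows from Proposition \ref{KP} and the uniqueness of $Y$.
\end{proof}

\subsection{Further examples}\label{examples}

In these examples $K=\Fp(t)^{\rm sep}$, with the iterative Hasse derivation given by $\partial(t)=t+T$. So $\C=\overline{\mathbb F}_p$.

\begin{remark}\rm
\emph{The length in Proposition \ref{criterion}(iii) is optimal.} An elliptic curve with $j$-invariant $t^{p^{n-1}}$ descends to $K_{n-1}$, so all Hasse derivations of length $p^{n-1}-1$ lift to it. It does not descend to $K_n$.
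\end{remark}

\begin{remark}\label{brauer}\rm
\emph{The field must be separably closed.} Let $X$ be the Severi--Brauer variety of a central division algebra of degree $p$ over $k=\Fp(t)$. Since $H^1(X,T_X)=0$, every Hasse derivation of $k$ of finite length lifts to $X$. A model of $X$ over $k^p$ would have a Brauer class killed by $p$. Once $k^p$ is identified with $k$ by Frobenius, the map $\mathrm{Br}(k^p)\to\mathrm{Br}(k)$ is multiplication by $p$. So $X$ would be split, and there is no such model.
\end{remark}

\begin{remark}\rm
\emph{Fullness cannot be replaced by the condition that the fixed field be $\C$.} Take $p=3$ and the iterative Hasse derivation of $K$ with $t\mapsto t+T^3$. Its fixed field is $\C$. It extends iteratively to the projective curve
$$X:\quad v^2w=u^3-tw^3,$$
by $u\mapsto u+Tw$, with $v$ and $w$ fixed. Over $\overline K$ this curve is the constant cuspidal cubic. But its nonsmooth point has residue field $K(t^{1/3})$, so $X$ does not descend to $\C$.
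\end{remark}

\begin{remark}\rm
\emph{Saturation is needed in Proposition \ref{KP}.} For $\lambda\in\mathbb Z_p$, the rule $z\mapsto(1+T/t)^{\lambda}z$ defines an iterative D-structure on $\mathbb P^1_K$. There are uncountably many of these, while $\mathrm{PGL}_2(K)$ is countable.
\end{remark}

\begin{remark}\rm
\emph{Properness is needed, even for connected algebraic groups.} Let $\Lambda=\Fp+\Fp t$ and $f(u)=\prod_{\lambda\in\Lambda}(u-\lambda)$, a separable additive polynomial. Let $\Gamma$ be the affine plane with the group law
$$(u,w)(u',w')=(u+u',\ w+w'+f(u)f(u')^p).$$
Let $\Gamma_0$ be the group over $\Fp$ defined in the same way with $f$ replaced by the identity. Then $(u,w)\mapsto(f(u),w)$ is a finite \'etale homomorphism $\Gamma\to(\Gamma_0)_K$. Hasse derivations extend uniquely along \'etale maps. So $\Gamma$ has an iterative D-structure compatible with its group law, and it descends to every $K_n$.

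The reduced centre of $\Gamma_{\overline K}$ is $Z=\Lambda\times\Ga$. Thus $\Gamma$ determines the pair $(\Gamma/Z^0,Z/Z^0)=(\Ga,\Lambda)$. If the group $\Gamma$ descended to $\C$, some automorphism of $\Ga$ over $\overline K$ would map $\Lambda$ into $\C$. Such automorphisms are scalar, so we would have $t\in\C$.
\end{remark}

\section{Additional remarks and questions}\label{final}

1. Let $L$ be a finitely generated extension of an algebraically closed field $k$ of characteristic $p$, and let $X$ be a smooth proper variety over $L$. Then $K=L^{\rm sep}$ has $\C=k$. Our results give the following alternative, which is familiar for curves. After a finite separable extension of $L$, either $X$ comes from $k$, or $X\cong X_0^{(p^\nu)}$ for some $\nu\geq0$ and some $X_0$ with nonzero Kodaira--Spencer map.

Indeed, if $\nu=\nu(X_K)$ is infinite, Proposition \ref{limit} applies. Otherwise a model over $K_\nu$ does not descend to $K_{\nu+1}$. By Proposition \ref{criterion} with $n=1$, some derivation of $K_\nu$ does not lift to it. Transporting this model by the isomorphism $K_\nu\cong K$ gives $X_0$.

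\medskip
\noindent 2. The obstruction in Remark \ref{brauer} lies in the Brauer group. We do not know whether Proposition \ref{criterion} holds over the function field of a curve over an algebraically closed field, with no separable extension.

\medskip
\noindent 3. Proposition \ref{criterion} shows that $X$ descends to $K_n$ whenever its two pullbacks to $K\otimes_{K_n}K$ are isomorphic. One can ask whether the same holds with $K_n$ replaced by any subfield over which $K$ is finite and purely inseparable. The induction in Proposition \ref{torsors} uses the tower of $p$th powers, and does not apply to such subfields.

\section*{Appendix A}

We prove Fact \ref{cartier}. Let $\mathcal D$ be the $K_1$-algebra generated by $K$ and commuting symbols $\delta_1,\ldots,\delta_e$, subject to $\delta_j^p=0$ and $\delta_ja-a\delta_j=\partial^j_1(a)$. Its dimension over $K_1$ is at most $p^{2e}$. Iterativity gives $(D^j_1)^p=0$, so $K$ and all the rings $\Oc_X(U)$ are $\mathcal D$-modules.

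The module $K$ is simple. By fullness, its ring of endomorphisms is $K_1$. The density theorem shows that $\mathcal D\to\mathrm{End}_{K_1}(K)$ is onto, and by counting dimensions it is an isomorphism. So every $\mathcal D$-module $V$ satisfies $V=K\otimes_{K_1}\mathrm{Hom}_{\mathcal D}(K,V)$. As $K=\mathcal D/\sum_j\mathcal D\delta_j$, the last factor is the common kernel of the $\delta_j$ on $V$.

Let $\Oc'$ be the common kernel of the $D^j_1$. We have shown that $\Oc_X=\Oc'\otimes_{K_1}K$. Since $\Oc'$ contains all $p$th powers, its formation commutes with localization, and $(|X|,\Oc')$ is a scheme.

If $p\nmid i$, then $D^j_i=i^{-1}D^j_{i-1}D^j_1$ vanishes on $\Oc'$. In particular $\Oc'=\Oc_1$. The $D^j_{pi}$ preserve $\Oc_1$, and since $\binom{pi+pi'}{pi}\equiv\binom{i+i'}{i}$ modulo $p$, the sequences $(D^j_{pi})_i$ are commuting iterative Hasse derivations of $\Oc_1$. On $K_1$ they are the transforms of the $\partial^j$ by Frobenius. So $K_1$ is a Hasse field and $X_1$ has an iterative D-structure, whose associated sheaves are $\Oc_1\supseteq\Oc_2\supseteq\cdots$. The fact follows by induction. \hfill$\Box$

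\end{document}
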